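\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tg}{{\widetilde{\mathfrak g}}}
\newcommand{\xx}{\mathfrak X}
\newcommand{\zz}{\mathfrak C}
\newcommand{\oo}{\mathcal O}
\newcommand{\kk}{\mathcal K}
\newcommand{\mm}{\mathcal M}
\newcommand{\ff}{\mathcal F}
\newcommand{\bb}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathscr D}
\newcommand{\be}{\mathbf e}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\norm}{{\mathrm{norm}}}
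\newcommand{\hhom}{\mathcal{H}\mathit{om}}
\newcommand{\eext}{\mathcal{E}\mathit{xt}}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Half-forms and the isospectral commuting variety:\\ a short proof of Ginzburg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a reductive Lie algebra over $\C$, let $\xx$ be its isospectral commuting variety, and let $\mm$ be the Harish-Chandra $\dd$-module. Ginzburg proved that $\gr\mm$, taken with respect to the Hodge filtration, is the structure sheaf of the normalization $\xx_\norm$. He deduced Haiman's conjecture that $\xx_\norm$ is Cohen-Macaulay and Gorenstein. We give a short proof of both results. By Saito's duality theorem, $\gr\mm$ is a square root of the canonical bundle of $\xx$ away from codimension two, and an explicit volume form shows that this square root is trivial. This replaces the double Springer resolution, the DG algebra and the filtered direct image computations of the original proof.

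In a last section, not needed for the main theorem, we show that Haiman's conjecture can also be proved with no $\dd$-modules or Hodge modules at all.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Notation}\label{not}
All varieties are over $\C$. We denote by $\kk_X$ the canonical sheaf of a normal variety $X$, and by $\dd_X$, resp.\ $\dd(X)$, the sheaf, resp.\ the algebra, of differential operators on a smooth variety $X$. The symbol $\doteq$ means equality up to a nonzero constant factor.

Let $G$ be a connected reductive group, $T$ a maximal torus and $W$ the Weyl group. Let $\g\supset\ft$ be the Lie algebras of $G$ and $T$. We write $gx$ for the adjoint action and $\g_x$ for the centralizer of $x\in\g$. Put
\[
E=\g\times\ft,\qquad n=\dim\g,\qquad r=\dim\ft,\qquad m=n+r=\dim E.
\]
An element $x$ is \emph{regular} if $\dim\g_x=r$. Let $\g^\reg$ and $\ft^\reg$ be the sets of regular elements in $\g$ and in $\ft$, and put $E^\reg=\g^\reg\times\ft$. Let $\delta\in\C[\ft]$ be the product of the positive roots.

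Choose a nondegenerate invariant symmetric form $\langle-,-\rangle$ on $\g$. A point of $T^*E$ will be written $(x,y,s,t)\in\g\times\g\times\ft\times\ft$. It stands for the covector $(a,b)\mapsto\langle y,a\rangle-\langle t,b\rangle$ at the point $(x,s)\in E$.

\subsection{The Harish-Chandra module}\label{hc}
The radial part homomorphism $\rad:\dd(\g)^G\to\dd(\ft)^W$ of \cite{HC} is characterized by
\begin{equation}\label{rad}
\delta\cdot u(P)|_\ft=\rad(u)(\delta\cdot P|_\ft),\qquad u\in\dd(\g)^G,\ P\in\C[\g]^G.
\end{equation}
Let $v\mapsto v^\top$ be the anti-involution of $\dd(\ft)$ that fixes functions and negates constant vector fields. Let $\cI\subset\dd_E$ be the left ideal generated by the vector fields $\ad a:x\mapsto[a,x]$, for $a\in\g$, and by the operators $u\otimes1-1\otimes\rad(u)^\top$, for $u\in\dd(\g)^G$. The \emph{Harish-Chandra module} is\footnote{The transpose is not displayed in \cite[(1.2.2)]{Gi}, but it is part of the equivalent description \cite[(2.4.1)]{Gi}.}
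\[
\mm=\dd_E/\cI .
\]
We write $\be\in\mm$ for the class of $1$.

The module $\mm$ is the minimal extension of the structure sheaf of a smooth subvariety of $E$ (Lemma \ref{ic}). It therefore carries Saito's Hodge filtration $F_\bullet\mm$, which we index as in \cite{Gi}; see \S\ref{hodge}. The associated graded module $\gr\mm$ is regarded as a coherent sheaf on $T^*E$.

\subsection{Main results}\label{results}
The \emph{isospectral commuting variety} is the reduced subvariety $\xx\subset T^*E$ given by the equations
\begin{equation}\label{xdef}
[x,y]=0,\qquad P(x,y)=P(s,t)\quad\text{for all }P\in\C[\g\times\g]^G.
\end{equation}
It is irreducible (Lemma \ref{irr}). Let $\psi:\xx_\norm\to\xx$ be its normalization. Our purpose is to give a short proof of the following two results of Ginzburg, \cite[Theorems 1.3.3 and 1.3.4]{Gi}. The first is the main theorem of that paper, and the second settles \cite[Conjecture 7.2.3]{Ha}.

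\begin{thm}\label{A}
The $\oo_{T^*E}$-modules $\psi_*\oo_{\xx_\norm}$ and $\gr\mm$ are canonically isomorphic.
\end{thm}

\begin{thm}\label{B}
The variety $\xx_\norm$ is Cohen-Macaulay and its canonical sheaf is trivial. In particular, it is Gorenstein.
\end{thm}

Here is the idea. Let $\xx_1$, resp.\ $\xx_2$, be the open subset of $\xx$ where $x$, resp.\ $y$, is regular. The union $U=\xx_1\cup\xx_2$ is smooth, and its complement has codimension $\ge2$. The sheaf $\gr\mm$ is Cohen-Macaulay, so it is enough to trivialize it on $U$. It has an obvious generator $e$ on $\xx_1$. The difficulty is that $\xx_2$ contains divisors lying over non-regular $x$, where the Hodge filtration is not given explicitly.

We do not compute the filtration there. Since $\gr\mm$ is self-dual, its restriction to $U$ is a line bundle with square $\kk_U$. Thus $e^2$ is a volume form on $\xx_1$. Such a form is unique up to a scalar, and a short calculation shows that it is invariant, up to sign, under the interchange of $(x,s)$ and $(y,t)$. Hence $e^2$ has no zeros or poles on $\xx_2$, and neither does $e$.

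\subsection{Group actions}\label{actions}
Let $\Gamma=G\times W\times\C^\times$ act on $E$, with $G$ acting on $\g$, $W$ on $\ft$, and $\C^\times$ by dilations. The ideal $\cI$ is $\Gamma$-stable, so $\Gamma$ acts on $\mm$ and fixes $\be$. This action preserves the Hodge filtration (\S\ref{hodge}). Together with the grading, it makes $\gr\mm$ a $\Gamma\times\C^\times$-equivariant sheaf. The group $\Gamma\times\C^\times$ also acts on $\xx$, hence on $\xx_\norm$. The next statement explains the word `canonically' in Theorem \ref{A}.

\begin{prop}\label{equiv}
We have $\be\in F_0\mm$. There is exactly one $\oo_{T^*E}$-linear map $\psi_*\oo_{\xx_\norm}\to\gr\mm$ that sends $1$ to the class of $\be$ in $\gr_0\mm$. This map is a $G\times W\times\C^\times\times\C^\times$-equivariant isomorphism.
\end{prop}

\subsection{Relation to earlier work}\label{earlier}
From \cite{Gi} we take the use of Saito's duality theorem, the open set $U$, and the plan of extending an isomorphism from $U$ across codimension two. The central step of \cite{Gi} is the isomorphism $\gr\mm|_U\cong\oo_U$, \cite[Proposition 2.6.6]{Gi}, which is proved in Sections 3 and 4 there. That proof realizes $\mm$ as a direct image, following Hotta and Kashiwara \cite{HK}. It then applies Saito's strictness theorem and Laumon's formula \cite{La}, and analyzes a DG algebra on a doubled Grothendieck-Springer resolution. Triviality of the canonical sheaf is obtained as a consequence.

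We reverse this order. The canonical bundle is trivialized first, by hand, and the central step becomes one paragraph in the proof of Proposition \ref{key}. The only fact about Hodge modules that we quote is Theorem \ref{saito}, a general statement which \cite{Gi} uses as well.

The preparatory Lemmas \ref{irr}, \ref{conormal}(i) and \ref{codim} also occur in \cite{Gi}. We prove them directly, without the theorems of Joseph and Premet invoked there; compare the dimension counts in \cite{Po}. Lemma \ref{ic} is due to Hotta and Kashiwara, for a slightly different presentation of $\mm$. We include a proof, along the lines of \cite[\S4.7]{HK} and \cite[\S2.4]{Gi}. No result of \cite{Gi} or \cite{HK} is assumed below.

That the symbol of a generator of a simple holonomic system is a half-form is an old principle of microlocal analysis \cite{SKKO}. Homological properties of Hodge filtrations are used in a related spirit, for unipotent representations, in \cite{DM}. Volume forms on large open subsets of commuting varieties appear in the preprint \cite{CZ}. We do not rely on it, since among its conclusions is that the commuting variety itself is Gorenstein, which fails for $\mathfrak{sl}_2$. Recently Sempliner and Yang \cite{SY} proved, by means of the categorical Langlands correspondence, that the commuting scheme is normal and Cohen-Macaulay. That theorem does not concern $\xx$ or $\mm$, and it is not used here.

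The Koszul complex of \S\ref{classical} is of a standard kind, cf.\ \cite{La}, \cite{PS}. It was observed in \cite[\S4.5]{Gi}, for a closely related complex, that self-duality and cohomology vanishing together give the Cohen-Macaulay property. There the vanishing comes from Saito's theory and \cite{HK}. Our contribution is to deduce it from the Akizuki-Nakano theorem for semismall maps, due to Esnault and Viehweg \cite{EV}.

\subsection{Layout of the paper}
The steps, in logical order, are as follows.
\begin{description}
\item[\S\ref{geom}] Show that $U$ is smooth, has a complement of codimension $\geq2$, and carries a volume form.
\item[\S\ref{dmod}] Identify $\mm$ over $E^\reg$ and state Saito's theorem.
\item[\S\ref{proof}] Show that any self-dual sheaf on $\xx$ that is trivial on $\xx_1$ is isomorphic to $\psi_*\oo_{\xx_\norm}$. This completes the proofs of Theorems \ref{A} and \ref{B} and of Proposition \ref{equiv}.
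\end{description}
Section \ref{classical} is a supplement. It constructs such a self-dual sheaf by classical means, which gives a proof of Theorem \ref{B} independent of \S\ref{dmod}.

\section{Geometry of the isospectral commuting variety}\label{geom}

\subsection{Irreducibility}\label{facts}
Let $P_1,\dots,P_r$ be homogeneous generators of $\C[\g]^G$. Their gradients $\nabla P_i:\g\to\g$ are $G$-equivariant, so they map $\ft$ to $\ft$. We use the following classical facts.
\begin{enumerate}
\item[(F1)] The restrictions $P_i|_\ft$ freely generate $\C[\ft]^W$, their Jacobian is $\doteq\delta$, and $\C[\ft]$ is a finite free $\C[\ft]^W$-module (Chevalley; see \cite{Bo}).
\item[(F2)] The set $\g\sminus\g^\reg$ has codimension $\ge2$, and the vectors $\nabla P_i(x)$ are linearly independent for $x\in\g^\reg$. Given $s\in\ft$, one has $P_i(x)=P_i(s)$ for all $i$ if and only if the semisimple part of $x$ is conjugate to $s$. These $x$ form finitely many $G$-orbits (Kostant \cite{Ko}).
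\item[(F3)] The set $G\cdot(\ft\times\ft)$ is dense in $\zz=\{(x,y)\in\g\times\g\mid[x,y]=0\}$ (Richardson \cite{Ri}).
\end{enumerate}
Consider the map
\[
\phi:\ G/T\times\ft\times\ft\to\xx,\qquad(gT,s,t)\mapsto(gs,gt,s,t).
\]

\begin{lem}\label{irr}
The projection $p:\xx\to\zz$ is finite, and $\phi$ has dense image. Hence $\xx$ is irreducible.
\end{lem}

\begin{proof}
Finiteness follows from the equations $P_i(s)=P_i(x)$ and $P_i(t)=P_i(y)$. Let $\xx'$ be the closure of the image of $\phi$. Then $p(\xx')$ is closed, so it equals $\zz$ by (F3). Also $\xx'$ is stable under the diagonal action of $W$ on $(s,t)$. It remains to see that each fiber of $p$ is a single $W$-orbit.

Let $(x,y,s,t)$ and $(x,y,s',t')$ lie in $\xx$. The invariants $P_i(x+cy)$ show that $s'+ct'\in W(s+ct)$ for every $c\in\C$. Some $w\in W$ serves for two values of $c$, and then $(s',t')=(ws,wt)$.
\end{proof}

\subsection{A conormal bundle}\label{consec}
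Let $Y\subset E^\reg$ be the closed subscheme defined by the functions
\[
f_i(x,s)=P_i(x)-P_i(s),\qquad i=1,\dots,r.
\]
Their differentials are independent by (F2). So $Y$ is smooth of dimension $n$, and its conormal bundle $N\subset T^*E^\reg$ has the trivialization
\begin{equation}\label{triv}
Y\times\C^r\iso N,\qquad(x,s,c)\mapsto\Big(x,\ \sum c_i\nabla P_i(x),\ s,\ \sum c_i\nabla P_i(s)\Big).
\end{equation}

\begin{lem}\label{conormal}
\textup{(i)} The variety $Y$ is irreducible and $\xx_1=N$. The map $\phi$ identifies $G/T\times\ft^\reg\times\ft$ with an open subset of $\xx_1$. In particular, $\dim\xx=m$.

\textup{(ii)} Every invertible regular function on $\xx_1$ is constant.
\end{lem}

\begin{proof}
The projection $Y\to\ft$ is smooth by (F2), so the preimage $Y'$ of $\ft^\reg$ is dense in $Y$. The map $G/T\times\ft^\reg\to Y'$, $(gT,s)\mapsto(gs,s)$, is a bijection of smooth varieties, hence an isomorphism. So $Y$ is irreducible. For $s\in\ft^\reg$ the vectors $\nabla P_i(s)$ form a basis of $\ft$. Therefore \eqref{triv} shows that $\phi$ maps $G/T\times\ft^\reg\times\ft$ isomorphically onto $N|_{Y'}$. This set is dense in $N$, and it is dense in $\xx$ by Lemma \ref{irr}. Taking its closure in $T^*E^\reg$ gives $N=\xx_1$.

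By (F1) and (F2) we have $\C[Y]=\C[\g^\reg]\otimes_{\C[\ft]^W}\C[\ft]=\C[\g]\otimes_{\C[\ft]^W}\C[\ft]$. Thus $\C[\xx_1]=\C[Y][c_1,\dots,c_r]$ is a nonnegatively graded domain whose degree zero part is $\C$. Its units are therefore constants.
\end{proof}

\subsection{A codimension estimate}\label{codsec}
The involution $\sigma(x,y,s,t)=(y,x,t,s)$ preserves $\xx$ and exchanges $\xx_1$ with $\xx_2$. Hence $U=\xx_1\cup\xx_2$ is smooth.

\begin{lem}\label{codim}
The set $Z=\xx\sminus U$ has dimension at most $m-2$.
\end{lem}

\begin{proof}
The commuting pairs $(x,y)$ with $x$ in a given $G$-orbit form a vector bundle over that orbit, with fiber $\g_x$. This is an irreducible variety of dimension $n$. Let $Z_s$ be the fiber of $Z$ over $s\in\ft$. By (F2) and the finiteness of $p$, we get $\dim Z_s\le n$ for all $s$.

If $s$ is regular, then $Z_s$ is empty. If $s$ lies on exactly one root hyperplane, then $[\g_s,\g_s]\cong\mathfrak{sl}_2$, so a non-regular $x$ with semisimple part $s$ is equal to $s$. Since $\g_s\supset\ft$ contains regular elements $y$, we have $\dim Z_s\le n-1$ in this case. The remaining $s$ form a set of dimension $\le r-2$. Altogether, $\dim Z\le n+r-2$.
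\end{proof}

\subsection{A volume form}\label{volsec}
By a volume form we mean a nowhere vanishing regular form of top degree. Let $dx$, $ds$, $dt$, $dc$ be constant volume forms in the indicated variables, and let $\mu$ be a $G$-invariant volume form on $G/T$. The residue
\[
\omega=\frac{dx\wedge ds}{df_1\wedge\dots\wedge df_r}
\]
is a volume form on $Y$. By \eqref{triv}, $\Omega=\omega\wedge dc$ is a volume form on $\xx_1$.

\begin{prop}\label{vol}
The form $\Omega$ extends to a volume form on $U$.
\end{prop}

\begin{proof}
We compute on $G/T\times\ft^\reg\times\ft$, where $x=gs$ and $t=\sum c_i\nabla P_i(s)$. We have
\[
\omega\doteq\delta(s)^{-1}dx,\qquad
dx\doteq\delta(s)^2\,\mu\wedge ds,\qquad
ds\wedge dt\doteq\delta(s)\,ds\wedge dc.
\]
The first and third formulas hold because the Jacobian of the $P_i|_\ft$ is $\doteq\delta$. The second holds because $\det(\ad s|_{\g/\ft})=\pm\delta(s)^2$. The powers of $\delta$ cancel, and we obtain
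\[
\Omega\doteq\mu\wedge ds\wedge dt .
\]
In these coordinates $\sigma$ exchanges $s$ and $t$. So the volume form $\Omega$ on $\xx_1$ and the volume form $(-1)^r\sigma^*\Omega$ on $\xx_2$ agree on a dense open set, and they glue.
\end{proof}

\section{The Harish-Chandra module as a Hodge module}\label{dmod}

\subsection{The minimal extension}\label{minsec}
For generalities on $\dd$-modules see \cite{HTT}. Let $\bb=\mathcal H^r_Y(\oo_{E^\reg})$ be the direct image of the $\dd_Y$-module $\oo_Y$ under the closed imbedding $Y\hookrightarrow E^\reg$. This is a simple $\dd$-module, generated by the class $\eta$ of $1/(f_1\cdots f_r)$. Its \emph{order filtration} is obtained by applying to $\eta$ the operators of order $\le k$, for $k=0,1,\dots$. In local coordinates that include $f_1,\dots,f_r$ one sees that
\begin{equation}\label{grB}
\gr\bb\cong\oo_N=\oo_{\xx_1},\qquad\text{with the class of $\eta$ corresponding to $1$.}
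\end{equation}

\begin{lem}\label{ic}
The module $\mm$ is simple and holonomic, and $\be\mapsto\eta$ defines an isomorphism $\mm|_{E^\reg}\cong\bb$. Thus $\mm$ is the minimal extension of $\bb$.
\end{lem}

\begin{proof}
Lift differential operators along the \'etale map $G/T\times\ft^\reg\to\g$, $(gT,h)\mapsto gh$. Let $J$ be the left ideal generated by the vector fields along $G/T$. It contains the lifts of the $\ad a$. Modulo $J$, each operator is congruent to a unique element of $\C[G/T]\otimes\dd(\ft^\reg)$. For $u\in\dd(\g)^G$ this element is $G$-invariant, so it lies in $\dd(\ft^\reg)$. It is determined by its action on $\C[\ft]^W$, and \eqref{rad} gives
\begin{equation}\label{cong}
u\equiv\delta^{-1}\rad(u)\,\delta\pmod J .
\end{equation}

We first show that $\cI\eta=0$. A section of $\bb$ that vanishes on a dense open subset of $Y$ is zero. So we may work on $G/T\times\ft^\reg\times\ft$, with coordinates $(gT,h,s)$, near the component $\{h=s\}$ of the preimage of $Y$. Let $\epsilon$ be the Dirac function of this component, that is, the class of $1/\prod_j(h_j-s_j)$ in linear coordinates on $\ft$. The change of equations from $P_i(h)-P_i(s)$ to $h_j-s_j$ gives $\eta\doteq\delta(h)^{-1}\epsilon$, by (F1). This element is killed by $J$. For $v\in\dd(\ft)$ we have $v_h\,\epsilon=v_s^\top\epsilon$, where the subscript names the variable acted upon. Hence \eqref{cong} yields
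\[
u\big(\delta(h)^{-1}\epsilon\big)=\delta(h)^{-1}\rad(u)_h\,\epsilon=\rad(u)_s^\top\big(\delta(h)^{-1}\epsilon\big).
\]
So $\cI\eta=0$, and we get a surjection $\mm|_{E^\reg}\to\bb$.

Next we bound the characteristic cycle of $\mm$. The symbol of $\ad a$ is $\langle a,[x,y]\rangle$. Since $G$ is reductive, each $P\in\C[\g\times\g]^G$ that is homogeneous in $y$ is the symbol of some $u\in\dd(\g)^G$. By \eqref{cong}, the symbol of $u\otimes1-1\otimes\rad(u)^\top$ is then $P(x,y)-P(s,t)$. So the ideal of symbols of $\cI$ contains all the equations \eqref{xdef}. Among them are
\[
[x,y],\qquad P_i(x)-P_i(s),\qquad\langle\nabla P_i(x),y\rangle-\langle\nabla P_i(s),t\rangle .
\]
At a point $(h,0,h,0)$ with $h\in\ft^\reg$, their differentials send $(\dot x,\dot y,\dot s,\dot t)$ to
\[
[h,\dot y],\qquad\langle\nabla P_i(h),\dot x-\dot s\rangle,\qquad\langle\nabla P_i(h),\dot y-\dot t\rangle .
\]
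The total rank is $(n-r)+r+r=m$, which is the codimension of $\xx$. So the scheme defined by \eqref{xdef} is generically reduced.

It follows that $\mm$ is holonomic, with characteristic cycle $0$ or $[\xx]$. Characteristic cycles are additive and $\xx$ is irreducible. Hence $\mm$ and $\mm|_{E^\reg}$ have length at most one, and the lemma follows.
\end{proof}

\subsection{The Hodge filtration}\label{hodge}
The following general result is all that we need about Hodge modules.

\begin{thm}[Saito]\label{saito}
Let $V$ be a vector space, $V'\subset V$ a Zariski open subset and $S\subset V'$ a smooth irreducible closed subvariety. Let $M$ be the minimal extension to $V$ of the direct image of $\oo_S$. The constant variation of Hodge structure on $S$ extends uniquely to a polarizable Hodge module with underlying $\dd_V$-module $M$. Its Hodge filtration is good and has the following properties.

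\textup{(i)} Over $V'$ it is the order filtration, up to a shift of indices.

\textup{(ii)} There is an isomorphism $R\hhom(\gr M,\oo_{T^*V})\cong\gr M[-\dim V]$.
\end{thm}

For existence and uniqueness see \cite[p.~857, Corollaire 2]{Sa1} and \cite[Theorem 3.21]{Sa2}. Property (i) is the definition of the filtered direct image under a closed imbedding. Property (ii) combines \cite[Lemme 5.1.13]{Sa1}, by which $\gr M$ is Cohen-Macaulay and $\gr$ commutes with duality, with the self-duality given by a polarization \cite[5.2.10]{Sa1}; see also \cite{Sch}. The general formula involves $\kk_V$ and the map $-1$ on the fibers of $T^*V$. Both may be dropped here, since $\kk_V$ is trivial and $\gr M$ is graded.

By Lemma \ref{ic}, the theorem applies to $\mm$. We index $F_\bullet\mm$ so that there is no shift in (i). The group $\Gamma$ preserves $Y$, and for $\gamma\in\Gamma$ an isomorphism $\gamma^*\mm\cong\mm$ is unique up to a scalar, since $\mm$ is simple. The uniqueness assertion of the theorem therefore shows that $\Gamma$ preserves $F_\bullet\mm$.

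\section{Proof of the main theorem}\label{proof}

\subsection{Self-dual sheaves}
The key statement involves no $\dd$-modules.

\begin{prop}\label{key}
Let $\ff$ be a coherent sheaf on $T^*E$ such that
\begin{enumerate}
\item[(a)] the set-theoretic support of $\ff$ is contained in $\xx$;
\item[(b)] the restriction of $\ff$ to $T^*E^\reg$ is isomorphic to $\oo_{\xx_1}$;
\item[(c)] $R\hhom(\ff,\oo_{T^*E})\cong\ff[-m]$.
\end{enumerate}
Then any isomorphism as in \textup{(b)} extends to an isomorphism $\psi_*\oo_{\xx_\norm}\cong\ff$. If such a sheaf $\ff$ exists, then Theorem \ref{B} holds.
\end{prop}

\begin{proof}
The support of $\ff$ is $\xx$, which has codimension $m$. By (c), $\eext^i(\ff,\oo_{T^*E})=0$ for $i\ne m$, so $\ff$ is Cohen-Macaulay. In particular, it has no nonzero local sections supported on $\xx\sminus\xx_1$. By (b), the ideal of $\xx$ therefore annihilates $\ff$. Thus $\ff$ is a maximal Cohen-Macaulay $\oo_\xx$-module of rank one. Since $U$ is smooth, $\cL=\ff|_U$ is a line bundle.

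The canonical bundle of $T^*E$ is trivial, so $\eext^m(\ff,\oo_{T^*E})|_U\cong\cL^{-1}\otimes\kk_U$. Hence (c) gives
\[
\cL^{\otimes2}\cong\kk_U .
\]
Let $e$ be the generator of $\cL|_{\xx_1}$ provided by (b). Then $e^{\otimes2}$ and $\Omega$ are both volume forms on $\xx_1$, so $e^{\otimes2}\doteq\Omega$ by Lemma \ref{conormal}(ii). View $e$ as a rational section of $\cL$. By Proposition \ref{vol}, we have an equality of divisors on $U$:
\[
2\operatorname{div}(e)=\operatorname{div}(\Omega)=0 .
\]
So $\operatorname{div}(e)=0$, and $e$ trivializes $\cL$ on all of $U$.

Let $j:U\hookrightarrow\xx$ be the inclusion. The map $\psi$ is finite and is an isomorphism over $U$. By Lemma \ref{codim}, the complement of $U$ has codimension $\ge2$ both in $\xx$ and in $\xx_\norm$. Sections of a maximal Cohen-Macaulay sheaf extend uniquely across such a set, and so do functions on a normal variety. Therefore
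\[
\psi_*\oo_{\xx_\norm}=j_*\oo_U\iso j_*\cL=\ff .
\]
Since $\ff$ is Cohen-Macaulay and $\psi$ is finite, $\xx_\norm$ is Cohen-Macaulay. Its canonical sheaf is the push-forward of $\kk_U$, so it is freely generated by $\Omega$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Apply Proposition \ref{key} to $\ff=\gr\mm$. Condition (a) was checked in the proof of Lemma \ref{ic}, since the characteristic variety does not depend on the good filtration. Condition (b) follows from Theorem \ref{saito}(i) and \eqref{grB}. Condition (c) is Theorem \ref{saito}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Let $\Theta:\psi_*\oo_{\xx_\norm}\to\gr\mm$ be the isomorphism that extends \eqref{grB}. Take the least $k$ with $\be\in F_k\mm$. The class $\bar\be\in\gr_k\mm$ is nonzero, so it remains nonzero over $\xx_1$. Since $\be$ restricts to $\eta$, this forces $k=0$ and $\bar\be=\Theta(1)$. A map between torsion-free sheaves of rank one on $\xx$ is determined by the image of one nonzero section, which gives uniqueness. The sections $1$ and $\bar\be$ are $\Gamma\times\C^\times$-invariant, so uniqueness implies equivariance.
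\end{proof}

\section{Haiman's conjecture without Hodge modules}\label{classical}

In this section we construct a sheaf satisfying the hypotheses of Proposition \ref{key} without using \S\ref{dmod}. The only Hodge theory involved is the Hodge decomposition for smooth projective varieties.

\subsection{A vanishing theorem}
The next lemma is due to Esnault and Viehweg \cite{EV}; see also \cite[\S2.1]{dCM}. We prove it by Ramanujam's method \cite{Ra}. We use Artin's theorem \cite[\S3.1]{Lz}: a constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support.

\begin{lem}\label{nakano}
Let $X$ be smooth and projective, of pure dimension $l$. Let $f:X\to\PP$ be a morphism to a projective space such that $\dim X\times_\PP X\le l$, and put $L=f^*\oo(1)$. Then $H^q(X,\Omega^p_X\otimes L^{-k})=0$ for $p+q<l$ and $k\ge1$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being empty. Let $H\subset\PP$ be a general hypersurface of degree $k$. Then $D=f^{-1}(H)$ is a smooth divisor, by Bertini's theorem. Also $\dim D\times_\PP D\le l-1$, because $H$ contains the image of no irreducible component of $X\times_\PP X$.

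The sheaf $R^if_*\C$ is supported where the fibers of $f$ have dimension $\ge i/2$. By hypothesis this set has dimension $\le l-i$. Artin's theorem on $\PP\sminus H$ and the Leray spectral sequence give $H^i(X\sminus D,\C)=0$ for $i>l$. By Poincar\'e duality, $H^i(X,D;\C)=0$ for $i<l$. By the Hodge decomposition, the map $H^q(X,\Omega^p_X)\to H^q(D,\Omega^p_D)$ is therefore injective for $p+q<l$ and surjective for $p+q<l-1$. So the sheaf $\mathcal Q^p=\ker(\Omega^p_X\to\Omega^p_D)$ has $H^q(X,\mathcal Q^p)=0$ for $p+q<l$.

There is an exact sequence
\[
0\to\Omega^p_X(-D)\to\mathcal Q^p\to\Omega^{p-1}_D(-D)\to0 .
\]
For $p+q<l$, the group $H^{q-1}$ of the last term vanishes by induction. Hence $H^q(X,\Omega^p_X(-D))=0$.
\end{proof}

\subsection{The Grothendieck-Springer resolution}\label{gs}
Let $B\supset T$ be a Borel subgroup with Lie algebra $\fb$, and let $b\mapsto\bar b$ be the projection $\fb\to\ft$ along $[\fb,\fb]$. The variety $\tg=G\times_B\fb$ is smooth of dimension $n$, and the map
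\[
\pi:\ \tg\to E,\qquad(g,b)\mapsto(gb,\bar b),
\]
is projective. It is well known that $\pi^{-1}(E^\reg)\to Y$ is an isomorphism. Indeed, this map is finite, since a regular element lies in finitely many Borel subalgebras; it is bijective over $\ft^\reg$; and $Y$ is smooth and irreducible.

\begin{cor}\label{vanish}
We have $H^q(\tg,\Omega^p_\tg)=0$ for $p+q>n$.
\end{cor}

\begin{proof}
Let $X=G\times_B\PP(\fb\oplus\C)$, with its natural map to $\PP=\PP(\g\oplus\C)$. There are finitely many $G$-orbits of pairs $(\fb',\fb'')$ of Borel subalgebras. The orbit of such a pair has dimension $n-\dim(\fb'\cap\fb'')$, and the fiber of $X\times_\PP X$ over the pair is $\PP((\fb'\cap\fb'')\oplus\C)$. So $\dim X\times_\PP X=n=\dim X$.

By Lemma \ref{nakano} and Serre duality, $H^q(X,\Omega^p_X\otimes L^k)=0$ for $p+q>n$ and $k\ge1$. Now $\tg\subset X$ is the nonvanishing locus of a section of $L$, so $H^q(\tg,\Omega^p_\tg)=\varinjlim_kH^q(X,\Omega^p_X\otimes L^k)$.
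\end{proof}

\subsection{A Koszul complex}\label{koszul}
Let $\theta$ be the section of $\Omega^1_\tg\boxtimes\oo_{E^*}$ whose value at $(z,\xi)\in\tg\times E^*$ is $\xi\circ d\pi_z$. Exterior multiplication by $\theta$ defines a complex $\cC$ with terms
\[
\cC^i=\Omega^{n+i}_\tg\boxtimes\oo_{E^*},\qquad-n\le i\le0 .
\]
Put $\ff=R(\pi\times\mathrm{id})_*\,\cC$. This is a bounded complex with coherent cohomology on $E\times E^*=T^*E$.

\begin{prop}\label{exist}
The complex $\ff$ has cohomology in degree $0$ only, and it satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Proposition \ref{key}.
\end{prop}

\begin{proof}
(a) The complex $\cC$ is exact where $\theta\ne0$. By $G$-equivariance it suffices to consider zeros $(z,\xi)$ of $\theta$ with $z=(1,x)$ and $x\in\fb$. The image of $d\pi_z$ consists of the vectors $([a,x]+b,\bar b)$ with $a\in\g$ and $b\in\fb$. The covector $\xi=(y,t)$ kills all of them exactly when $[x,y]=0$, $y\in\fb$ and $\bar y=t$. In that case $(\bar x,\bar y)$ lies in the closure of the $T$-orbit of $(x,y)$. Hence $(x,y,\bar x,t)\in\xx$.

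(b) Over $E^\reg$ we may identify $\tg$ with $Y$. Then $\theta$ becomes the surjection of vector bundles $Y\times E^*\to T^*Y$, whose kernel is $N=\xx_1$. So there $\cC$ is the Koszul resolution of the pull-back of $\kk_Y$ to $\xx_1$. This line bundle is trivialized by $\omega$.

(c) The wedge product gives $\hhom(\cC,\kk_{\tg\times E^*})\cong\cC[-n]$. The proper map $\pi\times\mathrm{id}$ has relative dimension $n-m$. Grothendieck duality therefore gives
\[
R\hhom(\ff,\oo_{T^*E})\cong\ff[-n][n-m]=\ff[-m].
\]

It remains to locate the cohomology of $\ff$. By Corollary \ref{vanish}, $H^q(\tg\times E^*,\cC^i)=0$ for $q+i>0$. Since $T^*E$ is affine, it follows that $\mathcal H^i(\ff)=0$ for $i>0$. By (a), each $\mathcal H^i(\ff)$ is supported in codimension $\ge m$, so $\eext^k(\mathcal H^i(\ff),\oo_{T^*E})=0$ for $k<m$. These two facts imply that $R\hhom(\ff,\oo_{T^*E})$ has cohomology only in degrees $\ge m$. By (c), this means that $\mathcal H^i(\ff)=0$ for $i<0$.
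\end{proof}

Propositions \ref{exist} and \ref{key} together prove Theorem \ref{B}.

\end{document}
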